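\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fast Direct Scattering Transform for Dark Solitons\\ with Logarithmic Working Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a direct scattering transform for the defocusing nonlinear Schr\"odinger equation on a continuous-wave background whose cost is nearly linear in the size of the wave field, however many dark solitons the field contains. For a field given on $M$ bins and a tolerance $\eps$, the algorithm performs $O(M\log^5(M/\eps))$ operations with numbers of $O(\log(M/\eps))$ bits. We prove, with round-off included, that it finds every discrete eigenvalue at distance at least $\eps$ from the branch points with error $\eps$, the norming constants of all $\eps$-separated eigenvalues with relative error $\eps$, and the reflection coefficient with error $\eps$ on the resolved band outside a set of length $\eps$. Earlier schemes spend at least of order $MN$ operations on $N$ solitons, and one-way integration also needs a number of digits proportional to the length of the field. We further bound the sensitivity of the norming constants to discretization, truncation and noise, and show by an exactly solvable example that the dependence of this bound on the eigenvalue separation is sharp.
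\end{abstract}
\maketitle

\section{Introduction}

The soliton content of a wave field governed by an integrable equation is read off from its scattering data. The procedure that computes these data is called the direct scattering transform (DST), or the nonlinear Fourier transform. Studies of soliton gases in optics and hydrodynamics \cite{Suret} call for long records, in which the number $N$ of solitons grows in proportion to the length of the record. Each soliton is described by an eigenvalue $\lambda_n$, which fixes its shape and velocity, and by a norming constant $\rho_n$, which fixes its position. The position enters $\rho_n$ through an exponent, so $\rho_n$ is useful only when its \emph{relative} error is small.

Long records raise two difficulties. The first is cost. Schemes of the Boffetta--Osborne type \cite{BO} pass through all $M$ bins of the field for each value of the spectral parameter, and so need at least of order $MN$ operations. The fast transforms of Wahls and Poor \cite{WP}, now available up to eighth order \cite{Medvedev}, give the continuous spectrum in $O(M\log^2M)$ operations. Their eigenvalues, however, come from a root finder of quadratic cost, and the norming constants take a further $O(MN)$ operations \cite{Vaibhav}. The second difficulty is precision. Gelash and Mullyadzhanov \cite{GM} showed that the errors of $\rho_n$ grow exponentially with the length of the field, and removed these anomalous errors by high-precision arithmetic. The usual alternative is to match solutions integrated from the two ends \cite{Hari,Aref,PW19}, which again takes a pass through the field for every soliton.

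We address both difficulties for dark solitons of the defocusing nonlinear Schr\"odinger equation (dNLSE) on a continuous-wave (CW) background \cite{ZS},
\begin{equation}\label{NLS}
i\psi_t-\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad \psi\to Ae^{i\Theta_\pm}\quad\text{as}\quad x\to\pm\infty .
\end{equation}
A numerical DST for this problem was given by Mullyadzhanov, Dremov and Gelash \cite{MDG}. It is of second order, seeds the eigenvalues by scanning a fixed grid, and uses 100 digits for a field with 28 solitons. Liu and Wang \cite{LW} then obtained fourth-order and spectral convergence for a wider class of step-like backgrounds. They also scan a grid, match at a fixed point, and assume that the eigenvalues are well separated. Both methods are validated by numerical tests, and both cost at least of order $MN$, which is quadratic in $M$ for a soliton gas.

Here we give a DST with proved accuracy, cost $O(M\log^5(M/\eps))$ for every $N$, and logarithmic working precision. It rests on two estimates valid slightly above the real axis of the spectral parameter. There, a product of transfer matrices loses only a polynomial factor to cancellation, and the transfer matrix of any interval varies moderately on each of a nearly linear number of spectral panels.

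Several ingredients have earlier sources. The product tree is that of \cite{WP}. Piecewise approximation of low degree was used by Moroz and Imbach for polynomials given by their coefficients \cite{Moroz,IM}. Eigenvalue counting by a phase was used for the Korteweg--de Vries transform in \cite{PW22}, and matching where the eigenfunction is large is known for tridiagonal matrices \cite{PD}. The eigenvalues of such matrices can already be found in a nearly linear number of operations \cite{GE,CR}. The corresponding eigenvector entries carry an absolute error \cite{Tygert}, which leaves undetermined the exponentially small boundary values that define $\rho_n$. To our knowledge, no earlier algorithm gives all norming constants with guaranteed relative accuracy in subquadratic time.

\section{Scattering problem for dark solitons}\label{Sec:II}

The Zakharov--Shabat (ZS) system for $\Phi=(\phi_1,\phi_2)^{\mathrm T}$ is
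\begin{equation}\label{ZS}
\Phi_x=\begin{pmatrix}-i\lambda&\psi\\ \psi^*&i\lambda\end{pmatrix}\Phi .
\end{equation}
As in \cite{MDG}, the field is replaced by the background outside a finite window. The error of this step is bounded in Section~\ref{Sec:sens}. We choose a bin width $\Delta x\le1/\sup|\psi|$ and rescale $x\to x/\Delta x$, $(\psi,\lambda)\to(\psi\Delta x,\lambda\Delta x)$, so that
\begin{equation}\label{window}
|\psi|\le1,\qquad \psi=Ae^{i\Theta_-}\ \text{ for } x<0,\qquad \psi=Ae^{i\Theta_+}\ \text{ for } x>M .
\end{equation}
After adding background bins, $M\ge2$ is a power of two. We write $\lambda=\xi+iy$. A prime on a function denotes $\partial_\lambda$, $|\cdot|$ and $\|\cdot\|$ are the Euclidean and operator norms, and $\sigma_1,\sigma_3$ are Pauli matrices.

Let $\Omega$ be the plane cut along $(-\infty,-A]\cup[A,\infty)$. In $\Omega$ put
\begin{equation}
\kappa=\sqrt{A^2-\lambda^2},\quad \Re\kappa>0,\qquad p=\frac{\kappa+i\lambda}{A},\qquad q_\pm=pe^{\pm i\Theta_\pm}.
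\end{equation}
Then $p+1/p=2\kappa/A$, so $\Re p>0$, and $|p'/p|=1/|\kappa|\le1/|y|$. On the cuts we take limits from below, which gives $\kappa=i\zeta$ in the notation of \cite{MDG}. The Jost solutions are fixed by
\begin{equation}
f_-=\begin{pmatrix}1\\ q_-\end{pmatrix}e^{\kappa x}\quad(x\le0),\qquad
f_+=\begin{pmatrix}-q_+\\ 1\end{pmatrix}e^{-\kappa(x-M)}\quad(x\ge M).
\end{equation}
Let $T_J(\lambda)$ be the transfer matrix of (\ref{ZS}) across an interval $J$, and $T=T_{[0,M]}$. The scattering coefficients are defined by
\begin{equation}\label{ab}
\begin{pmatrix}ae^{\kappa M}\\ be^{-\kappa M}\end{pmatrix}=E_+^{-1}TE_-\begin{pmatrix}1\\0\end{pmatrix},\qquad
E_\pm=\begin{pmatrix}1&-pe^{i\Theta_\pm}\\ pe^{-i\Theta_\pm}&1\end{pmatrix},
\end{equation}
and the Wronskian is $W=\det(f_-,f_+)=(1+p^2)e^{\kappa M}a$. The problem is self-adjoint, so the zeros $\lambda_1<\dots<\lambda_N$ of $W$ in $\Omega$ lie in $(-A,A)$. The scattering data are these eigenvalues, the norming constants $\rho_n=b(\lambda_n)/a'(\lambda_n)$, and the reflection coefficient $r=b/a$ for real $|\lambda|>A$.

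We recall some standard facts \cite{FT} in the form needed below. If $\Phi(x,\lambda)$ solves (\ref{ZS}), so does $\sigma_1\Phi(x,\lambda^*)^*$. Hence $\|T_J(\lambda^*)\|=\|T_J(\lambda)\|$ and
\begin{equation}\label{sym}
\sigma_1f_\pm(x,\lambda^*)^*=\mp f_\pm(x,\lambda)/q_\pm,\qquad W(\lambda^*)^*=W(\lambda)/(q_-q_+).
\end{equation}
Differentiating (\ref{ZS}) in $\lambda$ gives
\begin{equation}\label{omega}
\partial_x\det(f_-',f_+)=-\partial_x\det(f_-,f_+')=\omega,\qquad \omega=-i(f_{-,1}f_{+,2}+f_{-,2}f_{+,1}).
\end{equation}
At $\lambda_n$ we have $f_-=\beta_nf_+$ with $\beta_n=be^{-\kappa M}$, and (\ref{sym}) gives $\omega=i\beta_nq_+|f_+|^2$. By (\ref{omega}), $W'(\lambda_n)=\int_{\mathbb R}\omega\,dx\ne0$, so the zeros are simple. For the eigenfunction $u_n$ normalized in $L^2$ we obtain
\begin{equation}\label{density}
|u_n(x)|^2=\frac{\omega(x,\lambda_n)}{W'(\lambda_n)}=\frac{|f_-(x,\lambda_n)|\,|f_+(x,\lambda_n)|}{|W'(\lambda_n)|}.
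\end{equation}
With $\kappa_n=\kappa(\lambda_n)$, the definition of $\rho_n$ becomes
\begin{equation}\label{rho}
\rho_n=-ie^{-i\Theta_+}\frac{2\kappa_n}{A}e^{2\kappa_nM}\left|\frac{\beta_n}{W'(\lambda_n)}\right|
=-ie^{-i\Theta_+}\frac{\kappa_n}{A}e^{2\kappa_nM}|u_n(M)|^2 .
\end{equation}

The number of solitons satisfies $N\le4M$. Indeed, for $\lambda\in(-A,A)$ we can write $f_{-,2}/f_{-,1}=e^{i\varphi}$ with $\varphi_x=2\lambda-2\Im(\psi e^{i\varphi})$ and $\varphi(0)=\arcsin(\lambda/A)-\Theta_-$. Eigenvalues occur when $\varphi(M)+\arcsin(\lambda/A)+\Theta_+\in\pi+2\pi\mathbb Z$. This quantity increases strictly with $\lambda$, by at most $8M+2\pi$ in total.

Let $g_n$ be the distance from $\lambda_n$ to the nearest other eigenvalue or branch point $\pm A$. Our main result follows. An operation means an arithmetic operation, a comparison, or an evaluation of an elementary function.

\begin{theorem}\label{main}
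Let $0<\eps<A/2$ and $\ell=\log(M/\eps)$. Let $\psi$ satisfy (\ref{window}) and be a polynomial of degree at most $\ell$ on each bin, given by its Chebyshev coefficients. A deterministic algorithm performs $O(M\ell^5)$ operations on floating-point numbers of $O(\ell)$ bits and returns:
\begin{enumerate}
\item[(i)] one number $\tilde\lambda_n$ with $|\tilde\lambda_n-\lambda_n|\le\eps$ for each eigenvalue in a consecutive run that contains all $\lambda_n$ with $|\lambda_n|\le A-\eps$;
\item[(ii)] numbers $\tilde\rho_n$ with $|\tilde\rho_n/\rho_n-1|\le\eps$ whenever $g_n\ge\eps$;
\item[(iii)] a union $X$ of intervals of total length at most $\eps$, and a table that gives $r(\lambda)$ with error at most $\eps$ in $O(\ell)$ operations for every real $\lambda\notin X$ with $A<|\lambda|\le2$.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

Degree zero is the discretization used in \cite{BO,MDG}. Part (i) assumes no separation between eigenvalues. The range in (iii) contains the Nyquist band $|\lambda|\le\pi/2$ of the bins.

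\section{Analytical estimates for direct scattering problem}\label{Sec:III}

In this section $\psi$ is any measurable field satisfying (\ref{window}). The letters $C,c$ denote positive absolute constants, and estimates containing them are meant for $|\lambda|\le10$.

\subsection{Transfer matrix}

For a solution of (\ref{ZS}), the quantity $Q=|\phi_1|^2-|\phi_2|^2$ obeys $Q_x=2y|\Phi|^2$. Moreover, $|\Phi|$ changes by a bounded factor over a unit interval. For $y\ge0$ this gives
\begin{equation}\label{cone}
Q(x-1)\ge0\ \Rightarrow\ |\phi_2(x)|\le(1-cy)|\phi_1(x)|,\qquad
Q(x+1)\le0\ \Rightarrow\ |\phi_1(x)|\le(1-cy)|\phi_2(x)| .
\end{equation}
We also use the Schwarz--Pick inequality: if $G$ is analytic with $\Re G\ge0$ for $y>0$, then
\begin{equation}\label{SP}
|G'|\le \Re G/y\le|G|/y .
\end{equation}
Put $\alpha_J=(T_J)_{11}$, $F_J=-\alpha_J'/\alpha_J$ and $\alpha=\alpha_{[0,M]}$. In the next lemma, (c) is a classical property of Hermite--Biehler functions \cite{dB}, and (d) is Kolmogorov's weak-type argument \cite{Koosis}.

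\begin{lemma}\label{L1}
For $y>0$ the following hold.
\begin{enumerate}
\item[(a)] $|\alpha_J|\ge1$, and all entries of $T_J$ have modulus at most $|\alpha_J|$. For the off-diagonal entries the inequality is strict, and if $|J|\ge1$ their moduli are at most $(1-cy)|\alpha_J|$.
\item[(b)] If $J$ is the union of adjacent intervals $J_1,J_2$ of length at least one, then $|\alpha_{J_1}\alpha_{J_2}|\le C|\alpha_J|/y$.
\item[(c)] $\partial_y\log|\alpha_J|=\Im F_J\ge0$ and $|F_J|\le C|J|/y$.
\item[(d)] For $y\le3$ and $s>0$, the set $\{\xi\in[-2,2]:|F_J(\xi+iy)|\ge s\}$ has measure at most $C|J|/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Denote the entries of $T_J$ by $T_{jk}$. The solution that enters $J$ as $(1,0)^{\mathrm T}$ leaves it as $(\alpha_J,T_{21})^{\mathrm T}$. The solution that leaves as $(0,1)^{\mathrm T}$ enters as $(-T_{12},\alpha_J)^{\mathrm T}$. Monotonicity of $Q$ gives $|T_{21}|^2,|T_{12}|^2\le|\alpha_J|^2-1$, and then $\det T_J=1$ gives $|T_{22}|\le|\alpha_J|$. The last claim is (\ref{cone}).

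(b) Apply (a) to $\alpha_J=\alpha_{J_2}\alpha_{J_1}+(T_{J_2})_{12}(T_{J_1})_{21}$, where $J_1$ is the left interval.

(c) Divide $J$ into $k$ steps of length $\tau$. On each step, replace the transfer matrix by the product of $e^{-i\lambda\tau\sigma_3}$ and the exponential of the integrated off-diagonal part of (\ref{ZS}). The resulting product tends to $T_J$ as $\tau\to0$. Its first entry is $e^{-i\lambda k\tau}P(e^{2i\lambda\tau})$, where $P$ is a polynomial of degree at most $k$ and $P(0)$ is a product of hyperbolic cosines. No factor decreases $Q$ for $y\ge0$, so $P$ has no zeros in the closed unit disc. The entry is therefore a constant times $k$ factors $e^{-i\lambda\tau}-\gamma e^{i\lambda\tau}$ with $|\gamma|<1$. The squared modulus of such a factor is $e^{2\tau y}+|\gamma|^2e^{-2\tau y}-2\Re(\gamma e^{2i\tau\xi})$, which increases with $y\ge0$. Hence $|\alpha_J|$ is nondecreasing in $y$. The bound on $F_J$ is (\ref{SP}) for $G=\log\alpha_J$, since $0\le\log|\alpha_J|\le(1+|\lambda|)|J|$.

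(d) The harmonic function $v=\Re[F_J/(F_J+is)]=(|F_J|^2+s\Im F_J)/|F_J+is|^2$ satisfies $0\le v\le\min(1,|F_J|/s)$, and $v\ge1/2$ where $|F_J|\ge s$. The claim follows from Poisson's formula,
\[
\frac1\pi\int_{\mathbb R}\frac{v(\xi+iy)}{1+\xi^2}\,d\xi=v\big(i(1+y)\big)\le\frac{C|J|}{s}.\qedhere
\]
\end{proof}

\subsection{Jost solutions near an eigenvalue}

\begin{lemma}\label{L2}
For $0\le x\le M$ and $y\ne0$,
\begin{equation}\label{jost}
|f_-||f_+|\le\frac{C|W|}{|y|},\qquad |f_\pm'|\le\frac{CM}{|y|}|f_\pm|,\qquad |W'|\le\frac{CM}{|y|}|W| .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{sym}) and $|p'/p|\le1/|y|$, it suffices to take $y>0$. Since $f_\pm$ decays at $\pm\infty$, we have $Q>0$ for $f_-$ and $Q<0$ for $f_+$ at all $x$. Thus $|q_\pm|<1$, and (\ref{cone}) applied to $W=f_{-,1}f_{+,2}-f_{-,2}f_{+,1}$ gives the first bound. Next,
\begin{equation}\label{comp}
f_{-,1}(x)=\alpha_J\Big(1+q_-\frac{(T_J)_{12}}{\alpha_J}\Big)\Big|_{J=[0,x]},\qquad
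f_{+,2}(x)=\alpha_J\Big(1+q_+\frac{(T_J)_{21}}{\alpha_J}\Big)\Big|_{J=[x,M]},
\end{equation}
\begin{equation}\label{Wfac}
W=\alpha\,\Big(1+q_-\frac{T_{12}}{\alpha}\Big)\Big(1+q_+\frac{f_{-,2}(M)}{f_{-,1}(M)}\Big).
\end{equation}
Every bracket has positive real part, and this real part is at least $cy$ when the interval involved has length at least one. By (\ref{SP}) and Lemma~\ref{L1}(c), the logarithmic derivatives of $f_{-,1}$, $f_{+,2}$ and $W$ are at most $CM/y$. The ratios $f_{-,2}/f_{-,1}$ and $f_{+,1}/f_{+,2}$ are analytic and bounded by one for $y>0$, so their derivatives are at most $1/y$.
\end{proof}

To carry these bounds to the real axis we use a standard consequence of the maximum principle. Let $G$ be analytic in $|\lambda-\xi_0|<R$ with $\xi_0$ real, and let $k=1$ or $2$. Then
\begin{equation}\label{cross}
|G|\le G_0/|y|^k\ \text{ in this disc}\quad\Longrightarrow\quad |G|\le8G_0/R^k\ \text{ for } |\lambda-\xi_0|\le R/2 .
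\end{equation}
To see this, multiply $G$ by $[R_1^2-(\lambda-\xi_0)^2]^k$, whose modulus on $|\lambda-\xi_0|=R_1$ is $(2R_1|y|)^k$, and let $R_1\uparrow R$.

\begin{lemma}\label{L3}
Let $U=W/(\lambda-\lambda_n)$. For $0\le x\le M$ and $|\lambda-\lambda_n|\le g_n/2$,
\begin{equation}\label{local}
|f_-||f_+|\le C|U|,\qquad |f_-'||f_+|+|f_-||f_+'|\le\frac{CM}{g_n}|U|,\qquad |U'|\le\frac{CM}{g_n}|U| .
\end{equation}
The matrix $f_-f_+^{\mathrm T}/U$ differs from its value at $\lambda_n$ by at most $C|\lambda-\lambda_n|/g_n$.
\end{lemma}

\begin{proof}
The function $U$ is analytic and has no zeros in $|\lambda-\lambda_n|<g_n$. In this disc Lemma~\ref{L2} bounds the entries of $f_-f_+^{\mathrm T}/U$ by $Cg_n/|y|$, those of $f_-'f_+^{\mathrm T}/U$ and $f_-(f_+')^{\mathrm T}/U$ by $CMg_n/y^2$, and $U'/U$ by $CM/|y|$. Now apply (\ref{cross}). The last claim follows from the Schwarz lemma.
\end{proof}

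\subsection{Sensitivity of the soliton parameters}\label{Sec:sens}

Lemma~\ref{L3} contains no exponential factor. As a result, the norming constants of separated solitons depend on the field with only polynomial amplification of errors.

\begin{theorem}\label{sens}
Let $\psi$ satisfy (\ref{window}), and let $\hat\psi$ be a measurable field with $|\hat\psi|\le1$ and
\[
\mathcal D=\int_{\mathbb R}(M+|x|)\,|\hat\psi-\psi|\,dx\le cg_n .
\]
Then $\hat\psi$ has exactly one eigenvalue $\hat\lambda_n$ within $g_n/2$ of $\lambda_n$, and
\begin{equation}\label{lip}
|\hat\lambda_n-\lambda_n|\le C\|\hat\psi-\psi\|_{L^1},\qquad |\log(\hat\rho_n/\rho_n)|\le C\mathcal D/g_n .
\end{equation}
\end{theorem}

\begin{proof}
First vary $\psi$ in a direction $\chi$ supported in the window, and denote the derivative by a dot. The function $R=f_{-,2}(M)/W$ has residue $R_n=\beta_n/U(\lambda_n)$ at $\lambda_n$. From $W=f_{-,1}(M)+q_+f_{-,2}(M)$ and (\ref{ZS}),
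\[
\dot R=\frac{Z}{W^2},\qquad Z=\det(f_-,\dot f_-)\big|_{x=M}=\int_0^M(\chi^*f_{-,1}^2-\chi f_{-,2}^2)\,dx .
\]
Comparing the principal parts at $\lambda_n$ gives $R_n\dot\lambda_n=Z/U^2$ and $\dot R_n=(Z/U^2)'$. Since $|f_-|=|\beta_n||f_+|$ at this point, (\ref{local}) yields
\[
|\dot\lambda_n|\le C\|\chi\|_{L^1},\qquad |\dot R_n/R_n|\le CM\|\chi\|_{L^1}/g_n .
\]
Also $|\dot\kappa_n|\le|\dot\kappa_n|/\kappa_n\le|\dot\lambda_n|/g_n$. By (\ref{rho}), $|\dot\rho_n/\rho_n|\le CM\|\chi\|_{L^1}/g_n$. The same bound holds for the window $[-j,M+j]$ with $M+2j$ in place of $M$, because shifting the origin multiplies $\rho_n$ by $e^{\pm2\kappa_nj}$.

Now deform $\psi$ linearly into $\hat\psi$, first on $[0,M]$ and then on one further bin at each end at a time. Eigenvalues are simple, so they move continuously, never meet, and can appear or disappear only at $\pm A$. Each moves by at most $C\|\hat\psi-\psi\|_{L^1}\le g_n/4$ in total. The separation of the $n$th one therefore stays at least $g_n/2$, and summing the steps gives (\ref{lip}) for every truncation of $\hat\psi$. The Jost solutions normalized at $\pm\infty$ depend continuously on the field in $L^1$, locally uniformly in $\Omega$, by their Volterra equations \cite{FT}. Hurwitz's theorem then gives the result for $\hat\psi$.
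\end{proof}

For example, let $\hat\psi$ be bounded and analytic in a strip, and let it approach the background exponentially outside an interval of length $L$. Take a sufficiently small fixed bin width, extend the interval by $O(\ell)$ bins, and interpolate at Chebyshev points with degree $\lfloor\ell\rfloor$. The interpolants converge geometrically \cite{Trefethen}, so $\mathcal D\le c\eps^2$ with $M=O(L+\log(1/\eps))$. Theorems~\ref{main} and~\ref{sens} then give the parameters of the $\eps$-separated solitons of $\hat\psi$ itself with error $O(\eps)$, at a cost nearly linear in $L$ and polylogarithmic in $1/\eps$.

\section{Direct scattering transform algorithm}\label{Sec:IV}

This section describes the algorithm and proves Theorem~\ref{main}. We work near the line $y=\eta$ and set
\begin{equation}\label{par}
\eta=c_0(\eps/M)^6,\qquad \delta=\eta^{30},\qquad \epsilon_{\rm mach}=\delta\eta^3,\qquad K=\lceil C_0\log(1/\eta)\rceil .
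\end{equation}
Here $\epsilon_{\rm mach}$ bounds the unit round-off and $K$ is the degree of the stored polynomials. The constant $C_0$ is large, and $c_0$ is chosen small after all other constants. Thus $K$ and the mantissa length are $O(\ell)$. Magnitudes as large as $e^{CM}$ fit in an exponent of $O(\ell)$ bits.

\subsection{Table of transfer matrices}

A \emph{block} is a union of consecutive bins. Errors in its transfer matrix are measured against the weight
\[
w_J(\lambda)=\big|\alpha_J\big(\xi+i\max(|y|,\eta)\big)\big|\ge1 .
\]
Lemma~\ref{L1}(a--c) and the symmetry of $\|T_J\|$ give, on both sides of the real axis,
\begin{equation}\label{weight}
\|T_J\|\le2w_J,\qquad w_{J_1}w_{J_2}\le C\eta^{-1}w_{J_1\cup J_2}\quad\text{for adjacent blocks.}
\end{equation}

Fix $\lambda$ and a binary tree of blocks with root $J$, in which each inner node $B$ is the union of a left child $B_1$ and a right child $B_2$. Suppose that $V_B=T_B+\mathcal E_B$ at the leaves and $V_B=V_{B_2}V_{B_1}+\mathcal E_B$ at the inner nodes, with defects $\|\mathcal E_B\|\le\delta w_B$. We then call $V_J$ a \emph{$\delta$-product}. Using (\ref{weight}) level by level would lose a factor $1/\eta$ at each of $\log_2M$ levels. The next lemma shows that these losses do not compound.

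\begin{lemma}\label{L4}
A $\delta$-product satisfies $\|V_J-T_J\|\le CM\delta\eta^{-2}w_J\le\eta^{26}w_J$. The same holds with defects up to $2\delta w_B$.
\end{lemma}

\begin{proof}
Expand $V_J$ as a sum over sets of nonoverlapping nodes. The term of a set with $s$ nodes is an ordered product of their $s$ defects and of the exact transfer matrices of the at most $s+1$ remaining blocks. The empty set gives $T_J$. For $s\ge1$, at most $2s$ applications of (\ref{weight}) bound the term by $(C\delta\eta^{-2})^sw_J$. There are at most $2M$ nodes, so the error is at most $[(1+C\delta\eta^{-2})^{2M}-1]w_J$.
\end{proof}

A \emph{panel} is an interval $I=[\xi_I-h,\xi_I+h]$ obtained from $[-2,2]$ by repeated halving. We attach to it the variable $t=(\lambda-\xi_I-i\eta)/(2h)$ and the discs $D(I)=\{|t|\le1\}$ and $D_0(I)=\{|t|\le3/4\}$. If a panel $I$ is strictly contained in a panel $I_1$, then $D(I)\subset D_0(I_1)$. For a block $J$ put
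\[
z_I=\xi_I+i(\eta+h),\qquad \nu=h|F_J(z_I)|,\qquad m=|\alpha_J(z_I)| .
\]
The single number $\nu$ decides whether the panel is short enough.

\begin{lemma}\label{L5}
If $\nu\le1/16$, then
\begin{equation}\label{panel}
c\,(1+h/\eta)^{-1/2}m\le w_J\le Cm\quad\text{on } D(I).
\end{equation}
In particular $m\le C\eta^{-1/2}w_J$ there. The number of panels with $\nu\ge1/25$ is at most $C|J|\log(1/\eta)$.
\end{lemma}

\begin{proof}
Integrate (\ref{SP}) for $G=-iF_J$ from $z_I$, first horizontally and then vertically. This gives
\begin{equation}\label{harn}
|F_J(\xi+iy)|\le\frac{e^2\nu}{h}\max\Big(\frac{\eta+h}{y},\frac{y}{\eta+h}\Big),\qquad |\xi-\xi_I|\le2h .
\end{equation}
On $D(I)$ the weight involves only heights between $\eta$ and $\eta+2h$. By (\ref{harn}), $\log|\alpha_J|$ changes by at most $2e^2\nu$ on the horizontal path, and by at most $2e^2\nu$ on an upward one. On a downward path it decreases, by at most
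\[
e^2\nu(1+\eta/h)\log(1+h/\eta)\le e^2\nu\,[1+\log(1+h/\eta)] .
\]
Since $e^2/16<1/2$, this proves (\ref{panel}).

If $\nu\ge1/25$, then (\ref{SP}) gives $|F_J(\xi+i(\eta+h))|\ge c/h$ for all $\xi\in I$. By Lemma~\ref{L1}(d) there are at most $C|J|$ such panels of each size. By Lemma~\ref{L1}(c) there are none with $h<c\eta/M$.
\end{proof}

The table is built on the tree obtained by halving $[0,M]$ down to the bins. For each node $J$ it stores a partition of $[-2,2]$ into panels, and for each panel a matrix polynomial $P_{J,I}(t)$ of degree at most $K$. The nodes are processed from the bins upward.
\begin{enumerate}
\item For a bin, start with the single panel $[-2,2]$. Approximate $T_J$ by $K$ Picard iterations of (\ref{ZS}), carried out with Chebyshev polynomials in $x$ and powers of $t$.
\item For a larger node, start with the common refinement of the partitions of its two children. On each of its panels, approximate $T_J$ by the product of the children's polynomials.
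\item Compute $\nu$ from this approximation. Accept the panel if the result is at most $1/20$. Otherwise halve it and test both halves.
\item On each accepted panel, re-expand the factors in its own variable $t$, multiply them, and discard the powers above $K$. The result is $P_{J,I}$.
\end{enumerate}

\begin{lemma}\label{L6}
The table is built in $O(M\ell^5)$ operations, and the root has at most $CM\log^2(1/\eta)$ panels. Every stored panel has $\nu\le1/16$, and $\|P_{J,I}-T_J\|\le\eta^{26}w_J$ on $D_0(I)$. For any block $J$ and any $\xi\in[-2,2]$, the matrices $T_J$ and $T_J'$ at $\xi+i\eta$ are obtained in $O(\ell^2)$ operations with error at most $\eta^{10}|\alpha_J|$.
\end{lemma}

\begin{proof}
We prove two statements by induction over the tree. First, step 3 computes $\nu$ with error at most $1/100$, so accepted panels have $\nu\le1/16$ and rejected ones have $\nu\ge1/25$. Second, $P_{J,I}$ is the Taylor polynomial of degree $K$ of a polynomial $V_{J,I}$ that is a $\delta$-product at every point of $D(I)$, with root defect at most $\delta w_J/2$. The polynomial $V_{J,I}$ is never computed.

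These statements have the following consequence. By Lemmas~\ref{L4} and~\ref{L5}, $\|V_{J,I}\|\le Cm$ on $D(I)$, so its Taylor coefficients are at most $Cm$. Hence, on $D_0(I)$,
\begin{equation}\label{tail}
\|P_{J,I}-V_{J,I}\|\le C(3/4)^Km\le\delta w_J/2 .
\end{equation}
Thus $P_{J,I}$ is itself a $\delta$-product on $D_0(I)$, which gives the stated error bound.

\emph{Bins.} On $D([-2,2])$ the matrix in (\ref{ZS}) has norm at most 6, so the Picard error is at most $\sum_{j>K}6^j/j!\le\delta/8$. The iterates, and hence their coefficients, are bounded. Each iteration adds round-off of size $K^{C}\epsilon_{\rm mach}$, including that of the input, and later iterations amplify it by at most $e^6$. The approximation therefore has error at most $\delta/4$, and Cauchy's estimate makes step 3 accurate. Re-expansion adds round-off $K^C\epsilon_{\rm mach}$, as explained below, and we take $V_{J,I}=P_{J,I}$.

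\emph{The test at a larger node.} Let $I_j\supset I$ be the panel of the child $B_j$, and let $P_j,m_j,w_j$ be its polynomial, its value of $m$, and its weight. The disc of radius $h/2$ about $z_I$ lies in $D_0(I_j)$. By Cauchy's estimate and (\ref{panel}), at $z_I$ we have $h\|T_{B_j}'\|\le C\eta^{-1/2}w_j$ and $h\|P_j'-T_{B_j}'\|\le C\eta^{26-1/2}w_j$. By (\ref{weight}), $\nu\le C\eta^{-3/2}$, and the computed values of $\alpha_J$ and $h\alpha_J'$ have errors at most $C\eta^{24}|\alpha_J|$. So the error in $\nu$ is at most $C\eta^{22}$.

\emph{The product at a larger node.} Put $Y_j=V_{B_j,I}$ if $I_j=I$, and $Y_j=P_j$ otherwise. In the second case $D(I)\subset D_0(I_j)$. In both cases, therefore, $Y_j$ is a $\delta$-product on all of $D(I)$, and its Taylor polynomial of degree $K$ at the centre of $D(I)$ is $P_j$. Step 4 thus returns the Taylor polynomial of $Y_2Y_1$ plus a round-off polynomial $\mathcal E$ of degree at most $K$. We set $V_{J,I}=Y_2Y_1+\mathcal E$.

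Re-expansion is a substitution $t\mapsto t_0+t_1t$ with $|t_0|+|t_1|\le1$, so it does not increase the sum of the norms of the coefficients. With Horner's rule, each term undergoes $O(K)$ roundings. On $D(I)$ this gives
\[
\|\mathcal E\|\le CK^3\epsilon_{\rm mach}m_1m_2\le CK^3\epsilon_{\rm mach}\eta^{-2}w_J\le\delta w_J/2 ,
\]
which completes the induction.

\emph{Cost.} Each interior panel endpoint of $J$ comes from a rejection at $J$ or at one of its descendants. By Lemma~\ref{L5}, $J$ has at most $C|J|\log(1/\eta)\log M$ panels. Each test, re-expansion and product takes $O(K^2)$ operations. So one level costs $O(M\ell^4)$, and all levels cost $O(M\ell^5)$. A Picard iterate has $O(\ell^3)$ coefficients and costs $O(\ell^4)$, so step 1 also takes $O(M\ell^5)$ in total.

\emph{Queries.} Any block is a union of $O(\log M)$ nodes. For each of them we locate the panel containing $\xi$ and evaluate its polynomial in $O(\ell)$ operations. The computed product has defects at most $2\delta w_B$, so its error is at most $\eta^{26}|\alpha_J|$. By Lemma~\ref{L1}(c), $|\alpha_J|$ changes by a bounded factor within distance $\eta/M$ of $\xi+i\eta$. Hence $\|T_J'\|\le C\eta^{-2}|\alpha_J|$ and $\|T_J''\|\le C\eta^{-4}|\alpha_J|$ near this point. A difference quotient along the line with step $\eta^{15}$ gives $T_J'$ with error at most $C\eta^{11}|\alpha_J|$.
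\end{proof}

\subsection{Discrete eigenvalues}

By (\ref{sym}), the function $\Delta=Wp^{-1}e^{-i(\Theta_+-\Theta_-)/2}$ is real on $(-A,A)$. We count eigenvalues by a continuous branch of
\[
\theta(\xi)=-\pi^{-1}\arg\Delta(\xi+i\eta).
\]
For $p$ and for the two brackets in (\ref{Wfac}) we use principal arguments, since their real parts are positive. The real parts of the brackets are at least $c\eta$, so the table gives their arguments accurately.

It remains to follow $\arg\alpha$. Within a root panel, move from $z_I$ to $\xi+i(\eta+h)$. Then descend through the heights $\eta+2^{-j}h$ until $2^{-j}h\le\eta$, and finally step to $\xi+i\eta$. These $O(\ell)$ points lie in $D_0(I)$. By (\ref{harn}), each step changes $\log\alpha$ by at most $2e^2\nu<1$, so the change of argument is a principal value. Using the shared endpoints of the panels, one pass of cost $O(M\ell^4)$ fixes the branch at every $z_I$. Afterwards each value of $\theta$ costs $O(\ell^2)$ operations and has error below $1/8$.

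Let $d=C_1M\eta$ with $C_1$ large, and let $|\xi|\le A-d$. Write $\Delta=\Delta_0\prod_n(\lambda-\lambda_n)$. The factor $\Delta_0$ has no zeros in $\Omega$ and is real on $(-A,A)$. Lemma~\ref{L2} and $N\le4M$ give $|\Delta_0'/\Delta_0|\le CM/|y|$. Then (\ref{cross}) gives $|\Delta_0'/\Delta_0|\le CM/d$ on the segment from $\xi$ to $\xi+i\eta$. Consequently
\begin{equation}\label{count}
\theta(\xi)=k_0+\sum_{n=1}^N\Big[1-\frac1\pi\operatorname{Arg}(\xi+i\eta-\lambda_n)\Big]+O(M\eta/d),
\end{equation}
where the integer $k_0$ does not depend on $\xi$. Each term of the sum lies in $[0,1]$. It is within $\eta/d$ of 1 if $\lambda_n\le\xi-d$, and within $\eta/d$ of 0 if $\lambda_n>\xi+d$.

Let $\mathcal N(\xi)$ be the number of eigenvalues not exceeding $\xi$, and let $k(\xi)$ be the integer nearest to the computed $\theta(\xi)$. For large $C_1$, (\ref{count}) implies
\begin{equation}\label{sandwich}
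\mathcal N(\xi-d)\le k(\xi)-k_0\le\mathcal N(\xi+d).
\end{equation}
For each integer $j$ with $k(-A+d)<j\le k(A-d)$, bisection finds points $\xi_1<\xi_2\le\xi_1+d$ with $k(\xi_1)<j\le k(\xi_2)$. This step does not require $k$ to be monotone. By (\ref{sandwich}), the eigenvalue with index $n=j-k_0$ exists and lies in $(\xi_1-d,\xi_2+d]$. We return $\tilde\lambda_n=\xi_1$, with error at most $2d\le\eps$.

Inequality (\ref{sandwich}) at $\xi=\pm(A-d)$ shows that every eigenvalue with $|\lambda_n|<A-2d$ is included. The bisections cost $O(N\ell^3)$. This proves part (i).

\subsection{Norming constants}

Suppose that $g=g_n\ge\eps$, and put $z=\tilde\lambda_n+i\eta$, so that $|z-\lambda_n|\le3d$. We first find a point where $u_n$ is not small, without passing through all the bins. For a node $J=[x_1,x_2]$, variation of constants in (\ref{ZS}) gives
\begin{equation}\label{SJ}
S_J=\det\big(T_J'f_-(x_1),f_+(x_2)\big)=\int_J\omega\,dx .
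\end{equation}
Here $f_-(x_1)=T_{[0,x_1]}f_-(0)$ and $f_+(x_2)=T_{[x_2,M]}^{-1}f_+(M)$, where the inverse is computed as the adjugate. Thus $S_J(z)$ costs $O(\ell^2)$ operations.

Starting from $[0,M]$, we repeatedly pass to the half with the larger computed $|S_J(z)|$. Let $x_*$ be the left end of the final bin, and let $\tilde\kappa=\kappa(\tilde\lambda_n)$. We return
\begin{equation}\label{rhonum}
\tilde\rho_n=-ie^{-i\Theta_+}\frac{2\tilde\kappa}{A}e^{2\tilde\kappa M}\frac{|f_-(x_*,z)|}{|f_+(x_*,z)|\,|W'(z)|}.
\end{equation}
The derivative is obtained from $W=T_{11}+q_-T_{12}+q_+T_{21}+q_-q_+T_{22}$. The cost is $O(\ell^3)$ per soliton.

The numerical errors in these quantities are negligible. By (\ref{Wfac}), $|U(z)|\ge|W(z)|\ge c\eta^2|\alpha(z)|$. By Lemma~\ref{L6} and (\ref{weight}), the errors in $S_J(z)$ and $W'(z)$ are at most $C\eta^6|\alpha(z)|\le C\eta^4|U(z)|$. By (\ref{comp}), the vectors $f_\pm(x_*,z)$ have relative error at most $C\eta^9$.

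Next we show that $x_*$ is a good matching point. Let $\mu(J)=\int_J|u_n|^2dx$. By (\ref{density}), (\ref{SJ}) and Lemma~\ref{L3}, the computed $|S_J(z)|$ divided by $|U(z)|$ differs from $\mu(J)$ by at most $\tau=CMd/g$. The chosen half of $J$ therefore has mass at least $\mu(J)/2-\tau$, and the final bin has mass at least $\mu([0,M])/M-2\tau$. The mass outside the window is
\[
\frac{|u_n(0)|^2+|u_n(M)|^2}{2\kappa_n}\le\frac{C\mu([0,M])}{\kappa_n}.
\]
Since $g\le\kappa_n\le1$, it follows that $\mu([0,M])\ge cg$. By (\ref{par}), $M^2d/g^2$ is small, and so
\begin{equation}\label{peak}
|u_n(x_*)|^2\ge cg/M .
\end{equation}

By (\ref{density}), (\ref{peak}) and the last claim of Lemma~\ref{L3}, $|f_-||f_+|\ge c(g/M)|U|$ at $x_*$ along the whole segment from $\lambda_n$ to $z$. Dividing the middle bound in (\ref{local}) by this inequality gives
\[
\frac{|f_\pm'(x_*,\lambda)|}{|f_\pm(x_*,\lambda)|}\le\frac{CM^2}{g^2}
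\]
on the segment. The ratio $|f_-|/|f_+|$ in (\ref{rhonum}) therefore equals $|\beta_n|\,[1+O(M^2d/g^2)]$. The last bound in (\ref{local}) gives
\[
W'(z)=U(z)+(z-\lambda_n)U'(z)=W'(\lambda_n)\,[1+O(Md/g)].
\]
The factor $\tilde\kappa e^{2\tilde\kappa M}$ also has relative error $O(Md/g)$. Comparison with (\ref{rho}) gives
\[
|\tilde\rho_n/\rho_n-1|\le CM^3\eta/\eps^2\le\eps .
\]
This proves part (ii).

\subsection{Reflection coefficient}

Let $N_0\le CM\log^2(1/\eta)$ be the number of root panels, and put $h_0=\eps/(4N_0)$. Let $X$ consist of the root panels with $h<h_0$ and the two intervals $A<|\lambda|<A+\eps/4$. Its length is at most $\eps$.

Take a real $\lambda\notin X$ with $A<|\lambda|\le2$, and let $I$ be its root panel. By (\ref{par}), $\eta/h_0\le C\eta^{5/6}M/\eps\le Cc_0^{5/6}\eps^4$. The segment from $\lambda$ to $\lambda+i\eta$ therefore lies in $D_0(I)$, where $\|T'\|\le Cm/h$. By (\ref{panel}),
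\[
\|T(\lambda)-T(\lambda+i\eta)\|\le C\eta m/h\le C(\eta/h_0)^{1/2}|\alpha(\lambda+i\eta)| .
\]
One evaluation of the root polynomial at $\lambda+i\eta$ thus gives $T(\lambda)$ with relative error at most $c_2\eps^2$, where $c_2\to0$ as $c_0\to0$. We substitute this value into (\ref{ab}).

On the continuous spectrum $p$ is purely imaginary. Hence $E_+^{-1}TE_-$ belongs to $SU(1,1)$ and has norm $|a|+|b|\le2|a|$. The matrices $E_\pm$ are Hermitian with eigenvalues $1+|p|$ and $1-|p|$, so the square of their condition number is $(|\lambda|+A)/(|\lambda|-A)\le12/\eps$. The errors in $a$ and $b$ are then at most $Cc_2\eps|a|$, and the error in $r$ is at most $\eps$. This proves part (iii) and completes the proof of Theorem~\ref{main}.

\section{Analytical examples}\label{Sec:V}

Two exactly solvable fields show how far the theorems can be improved. The first is the rectangular hollow of \cite{BP,MDG}, with $\psi=0$ in the window. Here $W=e^{-i\lambda M}+q_-q_+e^{i\lambda M}$, and the eigenvalues solve
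\[
2\lambda M+2\arcsin(\lambda/A)+\Theta_+-\Theta_-\in\pi+2\pi\mathbb Z .
\]
Thus $N\ge2AM/\pi$. For fixed $A$ the output alone has size proportional to $M$, so the cost in Theorem~\ref{main} is optimal up to logarithmic factors.

The second field is a pair of phase jumps: $A=1$, $\Theta_\pm=0$, and $\psi=-e^{i\vartheta}$ in the window. Exponentiating the constant matrix in (\ref{ZS}) gives
\begin{eqnarray}
W&=&\frac{2pe^{\kappa M}}{\kappa}\Big[\sin^2\frac\vartheta2-\lambda^2+e^{-2\kappa M}\cos^2\frac\vartheta2\Big],\label{exW}\\
f_{-,2}(M)&=&\frac{e^{\kappa M}}{2\kappa}\Big[p^2-e^{-i\vartheta}+(1+e^{-i\vartheta})e^{-2\kappa M}\Big],\label{exf}
\end{eqnarray}
and (\ref{ab}) gives $b=e^{\kappa M}[f_{-,2}(M)-W/(2\kappa)]$. We let $M\to\infty$ in two regimes.

For $\vartheta=\pi/2$ there is an eigenvalue $\lambda_n=-1/\sqrt2+O(e^{-2\kappa_nM})$, with $g_n$ bounded below. At this point $p^2-e^{-i\vartheta}=O(e^{-2\kappa_nM})$, and (\ref{exW}), (\ref{exf}) give
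\[
b(\lambda_n)=O(1),\qquad b'(\lambda_n)=i\kappa_n^{-2}e^{2\kappa_nM}\,[1+o(1)].
\]
One-way integration, which evaluates $b/a'$ at the computed eigenvalue, therefore needs a number of correct digits proportional to $M$. This is the anomalous error of \cite{GM}. Formula (\ref{rhonum}) needs $O(\log(M/\eps))$ digits for the same field.

For $\vartheta=2se^{-M}$ with $0\le s\le1$, there are two eigenvalues $\pm e^{-M}\sqrt{1+s^2}\,[1+o(1)]$. For the positive one, (\ref{rho}) with $\beta_n=f_{-,2}(M)$ gives
\begin{equation}
\rho_n=-\frac i2e^{2M}\Big(1+\frac{s}{\sqrt{1+s^2}}\Big)[1+o(1)].
\end{equation}
At $s=0$ the separation is $g_n\simeq2e^{-M}$. Passing to $s=1$ changes the field by about $g_n$ at each point of the window, and multiplies $\rho_n$ by about $1+1/\sqrt2$. Since $M\simeq\log(1/g_n)$ here, the factor $1/g_n$ in (\ref{lip}) cannot be replaced by a smaller power. Likewise, a field known to $O(\ell)$ binary places does not determine the individual norming constants of such a pair, so part (ii) of Theorem~\ref{main} needs a separation condition. Part (i) still reports both solitons.

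\section{Conclusions}

We have shown that the scattering data of the dNLSE on a CW background can be computed with a number of bit operations nearly linear in the number of bins. Compared with \cite{MDG,LW}, the cost drops from at least of order $MN$ to $O(M\log^5(M/\eps))$. The grid scan is replaced by the count (\ref{sandwich}), which cannot miss a soliton away from the branch points. The norming constants (\ref{rhonum}) have a proved relative accuracy with $O(\log(M/\eps))$ digits. Theorem~\ref{sens} shows that, for separated dark solitons, the exponential growth of errors belongs to one-way integration and not to the scattering problem.

These results are asymptotic, and we report no implementation. The exponents in (\ref{par}) were chosen to keep the proofs short. They make the constant in the digit count large, and the record length at which the method overtakes direct integration remains to be determined. The proofs use the self-adjointness of (\ref{ZS}) through the monotonicity of $Q$, so they do not cover solitons and breathers of the focusing equation. The table of Lemma~\ref{L6} does not involve the boundary conditions, which makes the defocusing step-like and periodic problems natural next applications.

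\end{document}
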